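\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm}

\newcommand{\kk}{\Bbbk}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfP}{\mathbf{P}}
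\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm b}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Coh}{\mathcal{C}oh}
\newcommand{\PCoh}{\mathcal{PC}oh}
\newcommand{\HOM}{\operatorname{\mathbb{H}om}}
\newcommand{\END}{\operatorname{\mathbb{E}nd}}
\newcommand{\EXT}{\operatorname{\mathbb{E}xt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1 :} \emph{#2}\par\smallskip}

\title[Quiver-Hecke algebras and the nilpotent cone]
{Quiver-Hecke algebras of type $A_1^{(1)}$ and the nilpotent cone :
a proof by Schur-Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

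\begin{document}

\begin{abstract}
Shan, Varagnolo and Vasserot identified a category of modules over the
quiver-Hecke algebra of type $A_1^{(1)}$ with a category of perverse coherent
sheaves on the nilpotent cone of $\mathfrak{gl}_r$. We give a short algebraic
proof of their theorem. We build a tilting module by taking commutators with an
imaginary root module, and compute its endomorphisms by classical invariant
theory. The argument uses no affine Grassmannian, mixed sheaf, Radon transform
or derived Satake equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results of the paper}
Let $\kk$ be an algebraically closed field of characteristic zero. Let
$\alpha_0,\alpha_1$ be the simple roots of type $A_1^{(1)}$ and put
$\delta=\alpha_0+\alpha_1$. Fix $\beta=r\alpha_0+n\delta$ with $r,n\in\bbN$.
The decompositions of $\beta$ into roots of the form $\beta_k=\alpha_0+k\delta$
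are indexed by the set $\Lambda_\beta$ of partitions of $n$ with at most $r$
parts. They label simple modules $L(\lambda)$ over the quiver-Hecke algebra
$\bfR_\beta$. The finitely generated graded modules whose constituents are
shifts of these form a category $\calD_\beta$. Put
$\calD=\bigoplus_\beta\calD_\beta$.

The set $\Lambda_\beta$ is also a set of dominant weights of $G=GL_r$. Let
$\calN$ be the nilpotent cone in $\frakg=\mathfrak{gl}_r$ and let
$G^c=G\times\mathbb G_m$. Each $\lambda\in\Lambda_\beta$ labels a simple
perverse coherent sheaf $\bfL(\lambda)$ on $[\calN/G^c]$. The shifts of these
objects generate a Serre subcategory $\PCoh([\calN/G^c])_{\Lambda_\beta}$.

Let $\calD^\sharp=\bigoplus_\beta\calD_\beta^\sharp$ be the subcategory of
$\calD$ cut out by the central relations of \S\ref{sec:sharp}. We give a new
proof of the following result, which is the main theorem of \cite{SVV}, see
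Theorems B and 6.3.2 there.

\begin{theoremA}\hfill
\begin{enumerate}
\item The graded subcategory $\calD^\sharp\subset\calD$ is Abelian, Artinian
and monoidal. Every simple object of $\calD$ belongs to it.
\item For each $\beta$ there is a graded equivalence of Abelian categories
$$\E^\sharp_\beta:\calD^\sharp_\beta\to\PCoh([\calN/G^c])_{\Lambda_\beta}.$$
It matches the standard, proper standard, proper costandard and simple objects
with the same label, without any grading shift.
\end{enumerate}
\end{theoremA}

Let $V=\kk^r$. The indecomposable tilting objects on the coherent side are the
summands of $V^{\otimes n}\otimes\calO_\calN$, up to shift. So we look for a
functor on $\calD$ which plays the role of $V\otimes\bullet$. It is
$$H(X)=\coker(M\circ X\to X\circ M),$$
where $\circ$ is the induction product and $M=\kk[u]$ is an explicit
$\bfR_\delta$-module. The functor $H$ satisfies a Leibniz rule and takes the
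root module of $\beta_k$ to that of $\beta_{k+1}$. Hence, applying $H^n$ to the
polynomial representation of the nil-Hecke algebra $\bfR_{r\alpha_0}$, we get a
tilting module $T$ in $\calD_\beta$.

\begin{theoremB}
There is an isomorphism of graded algebras
$\END_{\bfR_\beta}(T)\cong\big(\kk[\frakg]\otimes\End(V^{\otimes n})\big)^G.$
\end{theoremB}

The map is obtained by cutting $T$ by one idempotent. It is onto by Schur-Weyl
duality, and injective because both sides have the same rank over
$\kk[\frakg]^G$. Theorem A then follows by Ringel duality.

\subsection{Background}
Besides the basic theory of quiver-Hecke algebras \cite{KL} and classical facts
on $\frakg$, we use two results. Theorem \ref{thm:KLR}, due to McNamara,
Kleshchev and Muth, describes the standard modules of $\bfR_\beta$. Theorem
\ref{thm:PCoh}, due to Bezrukavnikov, Achar and Minn-Thu-Aye, describes the
standard and tilting perverse coherent sheaves. Each of them concerns only one
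side of the equivalence, and both are also inputs of \cite{SVV}. No result
proved in \cite{SVV} enters the proofs of Theorems A and B. The monoidality of
$\E^\sharp$ is a conjecture in \cite{SVV}, and we do not address it.

\subsection{Relation to previous works}
The proof in \cite{SVV}, which is the only earlier one we know, is geometric.
It realizes $\calD_\beta$ by sheaves on the stack of preprojective
representations of the Kronecker quiver, transports them to the thick affine
Grassmannian, lifts the Radon transform to mixed categories, and applies the
derived Satake equivalence. Theorem B replaces all four steps. We keep from
\cite{SVV} the definition of $\calD^\sharp$, and the idea of passing from the
triangulated to the Abelian categories through the standard objects.

Our tools have the following sources. Cokernels like $H$, with a simple root in
place of $\delta$, occur in the work of Kang-Kashiwara \cite{KK} and in Vera's
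categorification of the adjoint action \cite{V}. Proposition \ref{prop:root} is
a variant of the exact sequences attached to minimal pairs in \cite{BKM},
\cite{Mc}. The operator of Lemma \ref{lem:sigma} is a renormalized $R$-matrix
in the sense of \cite{KKK}, and it deforms the symmetric group action of
\cite{KM2}. The functor $\bbV$ is modelled on Soergel's \cite{So}. Lemma
\ref{lem:inv} is an elementary form, for $GL_r$, of the restriction to the
Kostant slice used in \cite{BF}, combined with a theorem of Procesi \cite{P}.
The recovery of a stratified category from its tilting objects goes back to
Ringel \cite{R}, see \cite{F} for affine highest weight categories.

\subsection{Convention}
The functor $q=\langle-1\rangle$ raises degrees by one. We write $\cong$ for a
graded isomorphism and $\simeq$ for an isomorphism up to a shift. The symbols
$\HOM$, $\END$, $\EXT$ denote sums over all shifts. Filtrations are finite, and
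multiplicities are counted regardless of shifts. Let $\Add X$ be the category
of direct summands of finite sums of shifts of $X$.

If $r=0$, the categories in Theorem A(b) are both zero, or both the category of
finite dimensional graded vector spaces. So we assume that $r\geqslant1$. Let
$\epsilon_1,\dots,\epsilon_r$ be the basis of $\bbZ^r$. Let $s_i$ and $w_0$ be
the simple reflections and the longest element of the symmetric group $\Sy_r$.
For $\mu\in\bbN^r$, let $\mu^+$ be its decreasing rearrangement and let $d_\mu$
be the dimension of the $\mu$-weight space of $V^{\otimes n}$. For a partition
$\lambda\in\bbN^r$, let $V(\lambda)$ be the simple $G$-module of highest weight
$\lambda$, let $\Sy_\lambda\subset\Sy_r$ be the stabilizer of $\lambda$, and
put $\delta_\lambda=\#\{i<j\,;\,\lambda_i>\lambda_j\}$.

The symbol $<$ on $\Lambda_\beta$ denotes the lexicographic total order. It
refines both the bilexicographic order used for quiver-Hecke algebras and the
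dominance order used for coherent sheaves.

\section{Quiver-Hecke algebras}

\subsection{Quiver-Hecke algebras and their module categories}
Let $\gamma=m\alpha_0+n\alpha_1$. A \emph{word} of weight $\gamma$ is a
sequence $\nu$ of $m$ zeros and $n$ ones. The algebra $\bfR_\gamma$ is
generated by orthogonal idempotents $e_\nu$ with sum $1$, elements
$x_1,\dots,x_{m+n}$ which commute with each other and with the $e_\nu$, and
elements $\tau_1,\dots,\tau_{m+n-1}$. We have $\tau_ae_\nu=e_{s_a\nu}\tau_a$.
The element $\tau_a$ commutes with $\tau_b$ if $|a-b|>1$, and with $x_b$ if
$b\neq a,a+1$. The remaining relations are
\begin{align}
(x_{a+1}\tau_a-\tau_ax_a)e_\nu=(\tau_ax_{a+1}-x_a\tau_a)e_\nu
 &=[\nu_a=\nu_{a+1}]\,e_\nu,\label{R1}\\
\tau_a^2e_\nu&=[\nu_a\neq\nu_{a+1}]\,(x_a-x_{a+1})^2e_\nu,\label{R2}\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e_\nu
 &=[\nu_a=\nu_{a+2}\neq\nu_{a+1}]\,(x_a-2x_{a+1}+x_{a+2})e_\nu.\label{R3}
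\end{align}
Here a bracket is $1$ if the condition holds and $0$ otherwise. The grading is
given by $\deg x_a=2$ and $\deg\tau_ae_\nu=-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$,
where $(\alpha_i,\alpha_i)=2$ and $(\alpha_0,\alpha_1)=-2$.

Let $\calC_\gamma$ be the category of finitely generated graded
$\bfR_\gamma$-modules. The words of a module $X$ are the $\nu$ such that
$e_\nu X\neq0$. The induction product $\circ$ is exact and left adjoint to
restriction. The words of $X\circ Y$ are the shuffles of a word of $X$ with a
word of $Y$. More precisely, $\Res_{\gamma,\gamma'}(X\circ Y)$ has a natural
\emph{Mackey filtration} \cite[prop.~2.18]{KL}. Its layers are induced, after
exchanging the two middle factors, from the modules
\begin{equation}\label{Mackey}
q^{-(b,c)}\Res_{a,b}X\otimes\Res_{c,d}Y\quad,\quad a+c=\gamma\quad,\quad
b+d=\gamma'.
\end{equation}

For $i=0,1$ we put
$$f_i(t)=\sum_\nu\prod_{a\,;\,\nu_a=i}(t-x_a)\,e_\nu\quad,\quad
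\chi(t)=f_0(t)/f_1(t)=t^{m-n}(1+c_1t^{-1}+c_2t^{-2}+\cdots).$$
The coefficients of these series are central, and $\deg c_i=2i$. The series are
multiplicative: on $X\circ Y$, each of them acts by the product of the
endomorphisms induced by its actions on $X$ and on $Y$. Central elements of
positive degree kill the simple modules.

\subsection{The category $\calD_\beta$}
We use the convex order
$\beta_0<\beta_1<\dots<\delta<\dots<\alpha_1+\delta<\alpha_1$. The self-dual
simple modules $L(\pi)$ are labelled by the Kostant partitions $\pi$, see
\cite{Mc}, \cite{KM1}. The module $L(\pi)$ is a quotient of an induced module
whose first factor has for weight a positive multiple of the largest root in
$\pi$. The module $L_k=L(\beta_k)$ is cuspidal: each prefix of each of its
words has for weight a sum of roots $\leqslant\beta_k$.

We identify $\lambda\in\Lambda_\beta$ with the Kostant partition
$(\beta_{\lambda_1},\dots,\beta_{\lambda_r})$. The standard module
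$\Delta(\lambda)$ is the largest quotient of the projective cover of
$L(\lambda)$ whose constituents have labels bilexicographically at most
$\lambda$. The proper standard module $\bar\Delta(\lambda)$ is the largest
quotient of $\Delta(\lambda)$ in which $L(\lambda)$ occurs once. The proper
costandard module $\bar\nabla(\lambda)$ is the largest submodule of the
injective hull of $L(\lambda)$ in which $L(\lambda)$ occurs once and all other
labels are bilexicographically smaller. A module is \emph{$\Delta$-filtered},
resp.\ \emph{$\bar\nabla$-filtered}, if it is filtered by shifts of the
$\Delta(\lambda)$, resp.\ of the $\bar\nabla(\lambda)$.

Let $\Delta_k$ be the standard module with head $L_k$. For any $\mu\in\bbN^r$
we put
$$N(\mu)=q^{r(r-1)/2}L_{\mu_r}\circ\dots\circ L_{\mu_1}\quad,\quad
\widetilde N(\mu)=q^{r(r-1)/2}\Delta_{\mu_r}\circ\dots\circ\Delta_{\mu_1}.$$
For the next theorem see \cite[\S\S10, 15, 18, 24]{Mc} and \cite[\S6]{KM1}. The
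general properties of stratified categories, and the passage from $\calC_\beta$
to $\calD_\beta$, are in \cite[prop.~5.16, \S7]{K}.

\begin{theorem}\label{thm:KLR}
Let $\lambda,\mu\in\Lambda_\beta$.
\begin{enumerate}
\item $\bar\Delta(\lambda)\cong q^{-\delta_\lambda}N(w_0\lambda)$ and
$\bar\nabla(\lambda)\cong q^{\delta_\lambda}N(\lambda)$.
\item $\dim_q\Delta_k=\dim_qL_k/(1-q^2)$, and $\widetilde N(w_0\lambda)$ is a
direct sum of $|\Sy_\lambda|$ shifts of $\Delta(\lambda)$.
\item Let $Q(\lambda)$ be the projective cover of $L(\lambda)$ in
$\calD_\beta$. The kernel of $Q(\lambda)\to\Delta(\lambda)$ is
$\Delta$-filtered with labels $>\lambda$. Direct summands of $\Delta$-filtered
modules are $\Delta$-filtered.
\item $\EXT^i_{\calD_\beta}(\Delta(\lambda),\bar\nabla(\mu))$ is $\kk$ if $i=0$
and $\lambda=\mu$, and is zero otherwise.\qed
\end{enumerate}
\end{theorem}

By (c) and descending induction, $\Delta(\lambda)$ has a finite resolution by
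sums of shifts of the $Q(\mu)$ with $\mu\geqslant\lambda$. Hence
\begin{equation}\label{orth}
\EXT^\bullet_{\calD_\beta}(\Delta(\lambda),Y)=0
\quad\text{if all constituents of $Y$ have labels $<\lambda$.}
\end{equation}

We call a word \emph{positive} if each nonempty prefix contains more zeros than
ones.

\begin{lemma}\label{lem:words}
A module in $\calC_\beta$ lies in $\calD_\beta$ if and only if all its words
are positive. In particular $\calD$ is stable under $\circ$.
\end{lemma}

\begin{proof}
It is enough to consider simple modules. The words of $L_k$ are positive by
cuspidality, and a shuffle of positive words is positive. So the words of
$\bar\Delta(\lambda)$ and $L(\lambda)$ are positive. If
$\pi\notin\Lambda_\beta$, its largest root is $\geqslant\delta$. By adjunction
$L(\pi)$ has a word with a prefix whose weight is a positive multiple of this
root. Such a word is not positive.
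\end{proof}

Thus $\calD_\beta$ is the category of finitely generated graded modules over
the quotient $\bfS_\beta$ of $\bfR_\beta$ by the $e_\nu$ with $\nu$ not
positive.

\begin{lemma}\label{lem:Delta}\hfill
\begin{enumerate}
\item Let $z=-c_1$. The module $\Delta_k$ is free of finite rank over $\kk[z]$,
and $\Delta_k/z\Delta_k\cong L_k$. On $\Delta_k$ we have $\chi(t)=t-z$ and
$f_1(t)=(t-z)^k$.
\item If $\mu_i=\mu_{i+1}+1$, then $N(s_i\mu)\cong q^2N(\mu)$ and
$\widetilde N(s_i\mu)\cong q^2\widetilde N(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The defining relations are invariant under a simultaneous translation of the
$x_a$. So, given a variable $z$ of degree $2$, we can make $\kk[z]\otimes L_k$
a module by letting $x_a$ act as $z+x_a$. There we have $f_0=(t-z)^{k+1}$ and
$f_1=(t-z)^k$. Thus $z$ acts as the central element $-c_1$, and the module has
head $L_k$. It is therefore a quotient of $\Delta_k$. The graded dimensions
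agree by Theorem \ref{thm:KLR}(b). This proves (a).

For (b) we may assume that $r=2$ and $\mu=(k+1,k)$. This partition is minimal
in $\Lambda_\beta$, so $\bar\Delta(\mu)\cong L(\mu)\cong\bar\nabla(\mu)$. By
Theorem \ref{thm:KLR}(a) this is the first isomorphism. Now let $X$ be
$q^{-1}\widetilde N(s_1\mu)$ or $q\widetilde N(\mu)$. Let $z,z'$ be the
endomorphisms coming from the factors $\Delta_k,\Delta_{k+1}$. Then $X$ is free
over $\kk[z,z']$ and $X/(z,z')X\cong L(\mu)$. By (a), the endomorphisms $z+z'$
and $kz+(k+1)z'$ are given by central elements of degree $2$, hence so are $z$
and $z'$. Therefore $X$ has head $L(\mu)$, and it is a quotient of
$\Delta(\mu)$. For the first choice of $X$ this quotient is $\Delta(\mu)$
itself, by Theorem \ref{thm:KLR}(b). The two choices have the same graded
dimension, so they are isomorphic.
\end{proof}

\subsection{The category $\calD^\sharp_\beta$}\label{sec:sharp}
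Let $\calD^\sharp_\beta\subset\calD_\beta$ be the full subcategory of the
modules killed by $c_i$ for all $i\geqslant1$, i.e., on which $\chi(t)=t^r$.
This is the explicit description of $\calD_\beta^\sharp$ given in
\cite[\S4.4]{SVV}. Put $Z=\kk[c_1,\dots,c_r]$. For a graded $Z$-module $X$ we
write
$$X^\sharp=X/(c_1,\dots,c_r)X.$$
Corollary \ref{cor:T}(b) below shows that, for $X\in\calD_\beta$, the module
$X^\sharp$ is the largest quotient of $X$ in $\calD_\beta^\sharp$. The standard
objects of $\calD_\beta^\sharp$ are the modules $\Delta(\lambda)^\sharp$.

Let $z_i$ be the endomorphism $z$ of the factor $\Delta_{\mu_i}$ of
$\widetilde N(\mu)$. By Lemma \ref{lem:Delta}(a), the module
$\widetilde N(\mu)$ is free of finite rank over $\kk[z_1,\dots,z_r]$, and on it
\begin{equation}\label{theta}
\chi(t)=\prod_i(t-z_i)\quad,\quad
f_1(t)=\theta_\mu(t):=\prod_i(t-z_i)^{\mu_i}.
\end{equation}
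The first formula identifies $Z$ with $\kk[z_1,\dots,z_r]^{\Sy_r}$. By Theorem
\ref{thm:KLR}(b), \emph{every $\Delta$-filtered module is free of finite rank
over $Z$}. This applies to $\bfS_\beta$ by Theorem \ref{thm:KLR}(c).

\begin{proof}[Proof of Theorem $\mathrm{A(a)}$]
The subcategory $\calD^\sharp$ is stable under shifts, finite sums and
subquotients, and it contains the simple modules of $\calD$. Its objects are
finite dimensional because $\bfS_\beta$ is finite over $Z$. It is stable under
$\circ$ by Lemma \ref{lem:words} and the multiplicativity of $\chi$.
\end{proof}

In particular $\bar\Delta(\lambda)$ and $\bar\nabla(\lambda)$ lie in
$\calD_\beta^\sharp$, being shifts of products of simple modules.

\subsection{The functor $\bbV$}
Let $\gamma=m\alpha_0+n\alpha_1$ and let $e$ be the idempotent of the word
$0^m1^n$. For $X\in\calC_\gamma$ we put
$$\bbV X=q^{-\binom m2-\binom n2}\Big(eX\Big/\sum_{a\neq m}\tau_a\,eX\Big).$$
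The algebra $e\bfR_\gamma e=\bfR_{m\alpha_0}\otimes\bfR_{n\alpha_1}$ is a
tensor product of nil-Hecke algebras. So it is a matrix algebra over the
polynomial ring generated by the coefficients of $f_0$ and $f_1$. The quotient
above is the tensor product of $eX$ with the polynomial right module, which
realizes the Morita equivalence. Thus, up to a shift, $\bbV$ is the
multiplication by an idempotent. It is exact, and $\bbV X$ is a direct summand
of $X$ over the center. If $L$ is simple and self-dual, then $\bbV L$ is $0$ or
$\kk$, placed in degree zero. Indeed, if $eL\neq0$, the quotient is the line of
top degree $\binom m2+\binom n2$ in the simple self-dual module $eL$.

Let $F=\kk(z_1,\dots,z_r)$, a field containing $Z$.

\begin{lemma}\label{lem:V}\hfill
\begin{enumerate}
\item For $X$, $Y$ of weights $m\alpha_0+n\alpha_1$, $m'\alpha_0+n'\alpha_1$
there is a natural isomorphism
$$\bbV(X\circ Y)\cong q^{2nm'-mm'-nn'}\,\bbV X\otimes\bbV Y.$$
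\item Assume that $\bbV L_k\neq0$ for all $k$. If $X\in\calD_\beta$ is
$\Delta$-filtered, then the multiplicity $(X:\Delta(\lambda))$ is the dimension
of the generalized $\theta_\lambda(t)$-eigenspace of $f_1(t)$ in
$F\otimes_Z\bbV X$.
\end{enumerate}
\end{lemma}

The assumption in (b) is proved in Proposition \ref{prop:root}, using only (a).

\begin{proof}
The restriction of $X\circ Y$ to
$\bfR_{(m+m')\alpha_0}\otimes\bfR_{(n+n')\alpha_1}$ has a single Mackey layer,
with the shift $q^{2nm'}$. The polynomial module of a nil-Hecke algebra
restricts to the tensor product of the polynomial modules of a parabolic
subalgebra. Part (a) follows.

Under the assumption in (b) we have $\bbV\Delta_k\cong\kk[z]$, hence
$\bbV\widetilde N(w_0\lambda)\simeq\kk[z_1,\dots,z_r]$. Now
$F\otimes_Z\kk[z_1,\dots,z_r]$ is a product of copies of $F$ indexed by
$\Sy_r$. By \eqref{theta}, the eigenvalues of $f_1$ on it are the $\theta_\mu$
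with $\mu\in\Sy_r\lambda$, each with multiplicity $|\Sy_\lambda|$. So on
$F\otimes_Z\bbV\Delta(\lambda)$ they are the same, each with multiplicity one.
The claim follows by exactness.
\end{proof}

\section{The Hecke functor}

\subsection{Definition of the Hecke functor}\label{sec:H}
Let $M=\kk[u]\,v$ be the $\bfR_\delta$-module with the single word $01$ on
which $x_1=x_2=u$ and $\tau_1=0$. We place $v$ in degree $1$, so
$\bbV M=q\,\kk[u]$.

Let $X\in\calD_\beta$. A shuffle of a positive word with $01$ begins with $0$,
and it fails to be positive exactly when it begins with $01$. So
$\Res_{\delta,\beta}(X\circ M)$ is the sum of the spaces $e_\nu(X\circ M)$ with
$\nu$ not positive. In a nonzero layer \eqref{Mackey} of this restriction we
have $c\in\{0,\alpha_0,\delta\}$, hence $a\in\{\delta,\alpha_1,0\}$. Lemma
\ref{lem:words} forces $a=0$. Since $(\beta,\delta)=0$, we get
$\Res_{\delta,\beta}(X\circ M)\cong M\otimes X$. By adjunction, we obtain a
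$\kk[u]$-linear homomorphism of degree zero, natural in $X$,
$$\rho_X:M\circ X\to X\circ M\quad,\quad v\otimes x\mapsto\tau_w(x\otimes v).$$
Here $w$ is the shortest permutation which moves the last two letters to the
front. We define
$$HX=\coker\rho_X.$$
The functor $H$ is right exact. By Lemma \ref{lem:words}, the module $HX$ is
the largest quotient of $X\circ M$ in $\calD$. A word with a non-positive
prefix is not positive. Hence, by induction,
\begin{equation}\label{largest}
H^jX\ \text{is the largest quotient of}\ X\circ M^{\circ j}\ \text{in}\ \calD.
\end{equation}

We call $X$ \emph{admissible} if $\rho_X$ is injective.

\begin{lemma}\label{lem:Leibniz}\hfill
\begin{enumerate}
\item Admissible modules are stable under extensions and direct summands. The
functor $H$ preserves short exact sequences of admissible modules.
\item If $X$, $Y$ are admissible, then so is $X\circ Y$, and there is a natural
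$\kk[u]$-linear exact sequence
$$0\to HX\circ Y\to H(X\circ Y)\to X\circ HY\to0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from naturality and the snake lemma. Evaluating on
$v\otimes x\otimes y$ shows that
$\rho_{X\circ Y}=(1_X\circ\rho_Y)(\rho_X\circ1_Y)$. Part (b) is the exact
sequence of the cokernels of two injective maps and of their composition.
\end{proof}

\subsection{The Pieri rule}

\begin{proposition}\label{prop:root}
Let $k\in\bbN$.
\begin{enumerate}
\item $\bbV L_k=\kk$.
\item $\Delta_k$ is admissible and $H\Delta_k\cong\Delta_{k+1}$. Under this
isomorphism both $u$ and $H(z)$ act as $z$.
\item $L_k$ is admissible and $HL_k\cong L_{k+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is clear for $k=0$. We assume (a) for $k$, and prove (b), (c) for $k$
and (a) for $k+1$.

Put $Y=H\Delta_k$, and write $z$ for $H(z)$. As $Y$ is a quotient of
$\Delta_k\circ M$, on $Y$ we have
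$$\chi(t)=t-z\quad,\quad f_1(t)=(t-z)^k(t-u).$$
The category $\calD_{\beta_{k+1}}$ has only one simple module $L_{k+1}$ up to
shift, with projective cover $\Delta_{k+1}$. So, by Lemma \ref{lem:Delta}(a),
the identity $f_1=\chi^{k+1}$ holds on all its objects. Comparing the
coefficients of $t^k$, we find that $u=z$ on $Y$.

The source and the target of $\rho_{\Delta_k}$ are free $\kk[z,u]$-modules of
the same finite rank, and the cokernel is torsion. Hence $\rho_{\Delta_k}$ is
injective.

By Lemma \ref{lem:V}(a), the map $\bbV\rho_{\Delta_k}$ is a $\kk[z,u]$-linear
map $q^2\kk[z,u]\to\kk[z,u]$ of degree zero. So it is the multiplication by a
linear form. Its cokernel $\bbV Y$ is killed by $u-z$, so this form is a
nonzero multiple of $u-z$. Therefore $\bbV Y\cong\kk[z]$. In particular
$\bbV L_{k+1}\neq0$, which is (a) for $k+1$. Thus $\bbV$ kills no nonzero
object of $\calD_{\beta_{k+1}}$. Since $\bbV(Y/zY)\cong\kk$, we have
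$Y/zY\cong L_{k+1}$. As $z=-c_1$ on $Y$, Nakayama's lemma gives a $z$-linear
surjection $\Delta_{k+1}\to Y$. It becomes bijective under $\bbV$, so it is
bijective. This proves (b).

The exact sequence
$0\to M\circ\Delta_k\to\Delta_k\circ M\to\Delta_{k+1}\to0$ consists of free
$\kk[z]$-modules. Reducing it modulo $z$ gives (c).
\end{proof}

For a partition $\lambda\in\bbN^r$, put
$a(\lambda,i)=\#\{j<i\,;\,\lambda_j=\lambda_i\}$.

\begin{proposition}\label{prop:Pieri}\hfill
\begin{enumerate}
\item For $\mu\in\bbN^r$, the module $H\widetilde N(\mu)$ has a filtration
stable under $\kk[z_1,\dots,z_r,u]$ with layers
$\widetilde N(\mu+\epsilon_i)$, $i=1,\dots,r$. On the $i$th layer we have
$u=z_i$.
\item For a partition $\lambda$, the module $HN(\lambda)$ has a filtration with
layers $q^{2a(\lambda,i)}N((\lambda+\epsilon_i)^+)$, $i=1,\dots,r$.
\item The $\Delta$-filtered modules and the $\bar\nabla$-filtered modules are
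admissible, and $H$ preserves each of these two classes.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Leibniz}(b) and Proposition \ref{prop:root}, the modules
$\widetilde N(\mu)$ and $N(\mu)$ are admissible, (a) holds, and $HN(\mu)$ is
filtered by the $N(\mu+\epsilon_i)$. Suppose that $\mu$ is monotone and
$\mu_i=k$. To make $\mu+\epsilon_i$ monotone again, we only have to move its
$i$th entry $k+1$ past some entries equal to $k$. Lemma \ref{lem:Delta}(b)
applies to each move. For $\mu=\lambda$ this gives (b). For $\mu=w_0\lambda$ it
gives
$\widetilde N(\mu+\epsilon_i)\simeq\widetilde N(w_0(\mu+\epsilon_i)^+)$.
So $H\widetilde N(w_0\lambda)$ is $\Delta$-filtered, hence so is
$H\Delta(\lambda)$ by Theorem \ref{thm:KLR}(b),(c). Now (c) follows from Lemma
\ref{lem:Leibniz}(a).
\end{proof}

\subsection{The symmetric group}
Let $u_1,u_2$ be the endomorphisms $u$ of the two factors of $M\circ M$. By
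Lemma \ref{lem:V}(a) we have $\bbV(M\circ M)\simeq\kk[u_1,u_2]$.

\begin{lemma}\label{lem:sigma}
The module $M\circ M$ has an endomorphism $\sigma$ of degree zero such that
$\sigma u_1=u_2\sigma$, $\sigma u_2=u_1\sigma$, and $\bbV\sigma$ fixes
$1\in\kk[u_1,u_2]$.
\end{lemma}

\begin{proof}
The module $M\circ M$ is generated by the vector $\xi=v\otimes v$ of word
$0101$. The defining relations are that $\xi$ is killed by $\tau_1$, $\tau_3$,
$x_1-x_2$ and $x_3-x_4$. Put $\eta=\tau_2\tau_1\tau_3\tau_2\,\xi$. It has the
same word and the same degree as $\xi$. By \eqref{R3} we have
$$\tau_2\tau_1\tau_2\,\xi=\tau_2\tau_3\tau_2\,\xi=(u_2-u_1)\,\xi,$$
and by \eqref{R1} we have
\begin{align*}
x_1\eta&=u_2\eta-\tau_2\tau_3\tau_2\,\xi,&
x_2\eta&=u_2\eta-\tau_2\tau_1\tau_2\,\xi,\\
x_3\eta&=u_1\eta+\tau_2\tau_3\tau_2\,\xi,&
x_4\eta&=u_1\eta+\tau_2\tau_1\tau_2\,\xi.
\end{align*}
So $x_1,x_2$ act on $\eta-\xi$ as $u_2$, and $x_3,x_4$ act on it as $u_1$. This
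vector is killed by $\tau_1$ and $\tau_3$, because $1001$ and $0110$ are not
words of $M\circ M$. Hence $\xi\mapsto\eta-\xi$ defines an endomorphism
$\sigma$ which exchanges $u_1$ and $u_2$.

The element $1$ of $\bbV(M\circ M)$ is the class of $\tau_2\xi$. Modulo the
images of $\tau_1$ and $\tau_3$, the relations \eqref{R2} and \eqref{R1} give
\[
\sigma(\tau_2\xi)=\big((x_2-x_3)^2\tau_1\tau_3-1\big)\tau_2\xi
\equiv\big(-2(x_2\tau_1)(x_3\tau_3)-1\big)\tau_2\xi\equiv(2-1)\tau_2\xi.
\qedhere
\]
\end{proof}

\section{The tilting module}

\subsection{The module $T$}
Let $T_0=\Delta(0,\dots,0)$. It is the indecomposable projective module over
the nil-Hecke algebra $\bfR_{r\alpha_0}$, whose center is $Z$. So
$\bbV T_0\cong Z$ and $T_0^\sharp\cong N(0)$. We define
$$T=H^nT_0\in\calD_\beta.$$
The module $T_0\circ M^{\circ n}$ has endomorphisms $u_1,\dots,u_n$ coming from
the factors $M$, and $\sigma_1,\dots,\sigma_{n-1}$ coming from Lemma
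\ref{lem:sigma}. They descend to $T$ by \eqref{largest}. On $M$ we have
$\chi=1$ and $f_1=t-u$. So $H$ is $Z$-linear, and on $T$ we have
\begin{equation}\label{centerT}
\chi(t)=t^r+c_1t^{r-1}+\dots+c_r\quad,\quad f_1(t)=(t-u_1)\cdots(t-u_n).
\end{equation}
Since $H$ is right exact, we have $T^\sharp\cong H^nN(0)$. By Proposition
\ref{prop:Pieri}(c), \emph{the module $T$ is $\Delta$-filtered and $T^\sharp$
is $\bar\nabla$-filtered}. More precisely, consider the
$\bbZ[q,q^{-1}]$-linear operator $h$ on formal sums of partitions in $\bbN^r$,
and the polynomials $m_\lambda(q)$, defined by
\begin{equation}\label{h}
h[\lambda]=\sum_{i=1}^rq^{2a(\lambda,i)}[(\lambda+\epsilon_i)^+]\quad,\quad
h^n[0]=\sum_{\lambda\in\Lambda_\beta}m_\lambda(q)\,[\lambda].
\end{equation}
By Proposition \ref{prop:Pieri}(b), the module $T^\sharp$ has a filtration in
which $N(\lambda)$ occurs with graded multiplicity $m_\lambda(q)$. The multiset
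of the $(\mu+\epsilon_i)^+$ depends only on $\mu^+$. So, by induction on $n$,
we have
\begin{equation}\label{m1}
m_\lambda(1)=\sum_{\mu\in\Sy_r\lambda}d_\mu>0.
\end{equation}

\begin{lemma}\label{lem:free}
Let $X\in\calD_\beta$ be $\Delta$-filtered. Then
$\EXT^{>0}_{\calD_\beta}(X,T)=0$. The $Z$-module $\HOM(X,T)$ is free of rank
$\sum_\lambda(X:\Delta(\lambda))\,m_\lambda(1)$, and
$\HOM(X,T)^\sharp=\HOM(X^\sharp,T^\sharp)$.
\end{lemma}

\begin{proof}
Let $Q_\bullet$ be a finite projective resolution of $X$ in $\calD_\beta$. As
$T$ is free of finite rank over $Z$, the complex $\HOM(Q_\bullet,T)$ is a
bounded complex of graded free $Z$-modules of finite rank. Its reduction is
$\HOM(Q_\bullet,T^\sharp)$. By Theorem \ref{thm:KLR}(d), the cohomology of the
reduction is $\HOM(X,T^\sharp)=\HOM(X^\sharp,T^\sharp)$, in degree zero, and it
has the stated dimension. After removing contractible summands from
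$\HOM(Q_\bullet,T)$, the differential vanishes on the reduction. So what
remains is one free module in degree zero.
\end{proof}

From now on $\chi(t)$ also denotes the polynomial in $Z[t]$ given by
\eqref{centerT}. We put
$$B_n=Z[u_1,\dots,u_n]/(\chi(u_1),\dots,\chi(u_n))\quad,\quad
C_n=Z[u_1,\dots,u_n]^{\Sy_n}.$$

\begin{proposition}\label{prop:VT}
We have $\bbV T\simeq B_n$ as a $Z[u_1,\dots,u_n]$-module, and $\sigma_j$ acts
on it as the transposition $(j,j+1)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:V}(a) gives $\bbV(T_0\circ M^{\circ n})\simeq Z[u_1,\dots,u_n]$.
By Lemma \ref{lem:sigma} and naturality, $\sigma_j$ fixes the line of lowest
degree. It exchanges $u_j$, $u_{j+1}$ and commutes with $Z$ and the other
variables, so it is the transposition. Thus $\bbV T$ is the quotient of
$Z[u_1,\dots,u_n]$ by an $\Sy_n$-stable ideal.

By Proposition \ref{prop:Pieri}(a), the element $\chi(u)=\prod_i(u-z_i)$ kills
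$H\widetilde N(0)$, hence also $HT_0$. So $\chi(u_1)$ kills $T$. Therefore the
ideal contains all $\chi(u_j)$, and $B_n$ maps onto $\bbV T$. Both are free
$Z$-modules. The rank of $B_n$ is $r^n$. Since each $\bbV N(\lambda)$ is a
line, the rank of $\bbV T$ is
$\dim\bbV T^\sharp=\sum_\lambda m_\lambda(1)=r^n$. So the map is bijective.
\end{proof}

Over $F$ we have $\chi(t)=\prod_i(t-z_i)$. So $F\otimes_ZB_n$ is the algebra of
functions on $\{z_1,\dots,z_r\}^n$. This gives an $\Sy_n$-equivariant
isomorphism
\begin{equation}\label{generic}
F\otimes_Z\bbV T=F\otimes V^{\otimes n}\quad,\quad
\text{with $f_1$ acting as $\theta_\mu$ on the $\mu$-weight space.}
\end{equation}

\subsection{Invariant theory}
We grade $\kk[\frakg]$ so that the linear forms have degree $2$. We identify
$Z$ with $\kk[\frakg]^G$ so that $\chi$ is the characteristic polynomial. Let
$$\bfA_n=\big(\kk[\frakg]\otimes\End(V^{\otimes n})\big)^G$$
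be the graded $Z$-algebra of equivariant polynomial maps
$\frakg\to\End(V^{\otimes n})$. It contains the permutations of the factors,
and the maps $y_j$ which send $y\in\frakg$ to its action on the $j$th factor.

\begin{lemma}\label{lem:inv}\hfill
\begin{enumerate}
\item The $Z$-algebra $\bfA_n$ is generated by the $y_j$ and the permutations.
\item There is an injective $Z$-algebra homomorphism
$\End_{C_n}(B_n)\to\bfA_n$ which takes $u_j$ to $y_j$ and each permutation to
the same permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is in \cite{P}. Let us recall the argument. By polarization and
Schur-Weyl duality, the part of degree $2d$ of $\bfA_n$ is spanned by the
partial traces of $w\,(1^{\otimes n}\otimes y^{\otimes d})$ over the last $d$
factors, with $w\in\Sy_{n+d}$. Following the cycles of $w$, we see that such a
partial trace is a product of traces of powers of $y$, of a monomial in the
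$y_j$, and of a permutation.

We prove (b). For $p\in V$, let $U_p\subset\frakg$ be the affine open set of
the matrices $y$ for which $p$ is a cyclic vector. Over $U_p$, the map
$b(u)\mapsto b(y)p$ is an isomorphism $\calO[u]/(\chi(u))\to V\otimes\calO$.
Its $n$th tensor power is an isomorphism
$$\iota_p:B_n\otimes_Z\calO\to V^{\otimes n}\otimes\calO.$$
It commutes with $\Sy_n$ and takes $u_j$ to $y_j$. Over $U_p\cap U_{p'}$ we
have $p'=b(y)p$ for some $b\in\calO[u]$. Then $\iota_p^{-1}\iota_{p'}$ is the
multiplication by $b(u_1)\cdots b(u_n)$, which lies in $C_n\otimes_Z\calO$.

So, if $\phi\in\End_{C_n}(B_n)$, the maps $\iota_p(\phi\otimes1)\iota_p^{-1}$
glue to a regular map $\bigcup_pU_p\to\End(V^{\otimes n})$. It is equivariant,
because $g\in G$ carries $\iota_p$ to $\iota_{gp}$. It extends uniquely to
$\frakg$, because the set of non-regular matrices has codimension at least $2$.
This defines the homomorphism. It is injective since $B_n$ is free over $Z$ and
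$Z\subset\calO(U_p)$ for $p\neq0$.
\end{proof}

\subsection{The endomorphisms of $T$}

\begin{proof}[Proof of Theorem $\mathrm B$]
By \eqref{centerT}, the ring $C_n$ acts on $T$ through the center of
$\bfR_\beta$. So Proposition \ref{prop:VT} and Lemma \ref{lem:inv}(b) give
$Z$-algebra homomorphisms
$$\END(T)\xrightarrow{\ \bbV\ }\End_{C_n}(B_n)\hookrightarrow\bfA_n.$$
The composition takes $u_j$ to $y_j$ and $\sigma_j$ to $(j,j+1)$. It is onto by
Lemma \ref{lem:inv}(a). So the first map is onto and the second one is
bijective.

By \eqref{generic}, the $Z$-module $\End_{C_n}(B_n)$ has rank
$\sum_\mu d_\mu^2$. By \eqref{generic} and Lemma \ref{lem:V}(b), we have
$(T:\Delta(\lambda))=d_\lambda$. So, by Lemma \ref{lem:free} and \eqref{m1},
the $Z$-module $\END(T)$ is free of rank
$$\sum_\lambda d_\lambda\,m_\lambda(1)=\sum_\mu d_\mu^2.$$
The kernel of the first map is thus torsion free of rank zero, so it vanishes.
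The resulting isomorphism preserves degrees, because it does so on the
generators.
\end{proof}

For $\lambda\in\Lambda_\beta$, fix an idempotent $\varepsilon_\lambda$ in
$\kk\Sy_n$ such that $\varepsilon_\lambda V^{\otimes n}\cong V(\lambda)$. It
acts on $T$ by Theorem B. We put $T(\lambda)=\varepsilon_\lambda T$.

\begin{corollary}\label{cor:T}\hfill
\begin{enumerate}
\item A shift of $\Delta(\lambda)$ embeds in $T(\lambda)$, with a cokernel
which is $\Delta$-filtered with labels $<\lambda$.
\item The $c_i$ with $i>r$ vanish in $\bfS_\beta$. Hence $\calD^\sharp_\beta$
is the category of finite dimensional graded $\bfS_\beta^\sharp$-modules.
\item We have $\END(T^\sharp)\cong\END(V^{\otimes n}\otimes\calO_\calN)$ as
graded algebras, compatibly with the actions of $\Sy_n$. On the right we take
equivariant endomorphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{generic} and Lemma \ref{lem:V}(b), the multiplicity
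$(T(\lambda):\Delta(\mu))$ is the dimension of the $\mu$-weight space of
$V(\lambda)$. It is $1$ for $\mu=\lambda$ and $0$ for $\mu>\lambda$. By
\eqref{orth} we can move the layer $\Delta(\lambda)$ to the bottom of the
filtration. This proves (a).

Let $0\to X'\to X\to X''\to0$ be an exact sequence of $\Delta$-filtered
modules. Suppose that $X'$, $X''$ embed in $T',T''\in\Add T$. By Lemma
\ref{lem:free}, the first embedding extends to a map $X\to T'$. So $X$ embeds
in $T'\oplus T''$. By (a) and induction, every $\Delta$-filtered module embeds
in an object of $\Add T$. This applies to $\bfS_\beta$. So (b) follows from
\eqref{centerT}.

The ideal of $\calN$ is generated by $c_1,\dots,c_r$, see \cite{Ko}, and taking
$G$-invariants is exact. So the right hand side of (c) is $\bfA_n^\sharp$. The
left hand side is $\END(T)^\sharp$ by Lemma \ref{lem:free}. Now apply
Theorem B.
\end{proof}

\section{Coherent sheaves on the nilpotent cone}

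\subsection{Perverse coherent sheaves}
The group $\mathbb G_m$ acts on $\calN$ according to the grading of
$\kk[\frakg]$. Let $\calP=\PCoh([\calN/G^c])$ be the heart of the perverse
coherent $t$-structure on $\Db\Coh([\calN/G^c])$. This $t$-structure is
bounded, and the objects of $\calP$ have finite length. We abbreviate
$\calP_\beta=\PCoh([\calN/G^c])_{\Lambda_\beta}$.

Let $\pi:\widetilde\calN\to\calN$ be the Springer resolution. For
$\mu\in\bbZ^r$, let $\calO(\mu)$ be the usual line bundle on $\widetilde\calN$.
If $\mu$ is dominant, it comes from the line bundle on the flag variety with
space of sections $V(\mu)$. Put $A(\mu)=R\pi_*\calO(\mu)$. We have
$A(0)=\calO_\calN$. For $\lambda$ dominant, put
$$\pmb{\bar\Delta}(\lambda)=q^{-\delta_\lambda}A(w_0\lambda)\quad,\quad
\pmb{\bar\nabla}(\lambda)=q^{\delta_\lambda}A(\lambda)\quad,\quad
\bfT(\lambda)=V(\lambda)\otimes\calO_\calN.$$
The first two are the proper standard and proper costandard objects of $\calP$.
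Let $\pmb\Delta(\lambda)$ be the standard object. In \cite{SVV} all these
symbols carry a superscript $\sharp$.

By \cite{B}, \cite{A}, \cite{M}, the category $\calP$ is graded properly
stratified, and the $\bfT(\lambda)$ are its indecomposable tilting objects up
to shift. A proof is published in \cite[thm.~2.16]{AR}. We need the following
part of this statement, see \cite[\S2.1, prop.~2.6]{AR}.

\begin{theorem}\label{thm:PCoh}
Let $\lambda,\mu\in\Lambda_\beta$. The objects above lie in $\calP_\beta$, and
the following hold.
\begin{enumerate}
\item $\pmb\Delta(\lambda)$ has head $\bfL(\lambda)$, and its constituents have
labels $\leqslant\lambda$. Its largest quotient in which $\bfL(\lambda)$ occurs
once is $\pmb{\bar\Delta}(\lambda)$.
\item $\pmb{\bar\nabla}(\lambda)$ has socle $\bfL(\lambda)$, and its other
constituents have labels $<\lambda$.
\item $\EXT^i_\calP(\pmb\Delta(\lambda),\pmb{\bar\nabla}(\mu))$ is $\kk$ if
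$i=0$ and $\lambda=\mu$, and is zero otherwise.
\item $\bfT(\lambda)$ is $\pmb{\bar\nabla}$-filtered. A shift of
$\pmb\Delta(\lambda)$ embeds in it, with a cokernel which is
$\pmb\Delta$-filtered with labels $<\lambda$.\qed
\end{enumerate}
\end{theorem}

By (b), (c) and induction on $\mu$, we have
\begin{equation}\label{orth2}
\EXT^\bullet_\calP(\pmb\Delta(\lambda),\bfL(\mu))=0\quad\text{for }\mu<\lambda.
\end{equation}

Put $\bfT=V^{\otimes n}\otimes\calO_\calN$. The next lemma serves only to fix
the grading shifts.

\begin{lemma}\label{lem:class}
In the Grothendieck group of $\calP$ we have
$[\bfT]=\sum_\lambda m_\lambda(q)\,[A(\lambda)]$.
\end{lemma}

\begin{proof}
The bundle $V\otimes\calO_{\widetilde\calN}$ is filtered by the
$\calO(\epsilon_i)$. So $[V\otimes A(\mu)]=\sum_i[A(\mu+\epsilon_i)]$ by the
projection formula. In view of \eqref{h}, it remains to see that
$A(s_i\mu)\cong q^2A(\mu)$ when $\mu_i=\mu_{i+1}+1$. This is well known,
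compare \cite[lem.~5.3]{A}. Let $P_i$ be the minimal parabolic subgroup of type
$i$, and let $D\subset\widetilde\calN$ be the pullback of the bundle
$T^*(G/P_i)$ to the flag variety. It is a divisor with ideal
$q^2\calO(\epsilon_i-\epsilon_{i+1})$. So we have an exact sequence
$$0\to q^2\calO(\mu)\to\calO(s_i\mu)\to\calO(s_i\mu)|_D\to0.$$
The map $\pi|_D$ factors through the $\mathbb P^1$-bundle $D\to T^*(G/P_i)$,
and the last term has degree $-1$ on the fibers. So $R\pi_*$ kills it.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem $\mathrm{A(b)}$]\hfill

\step{1}{We construct a triangulated functor $\Phi$.}

The functor $X\mapsto X^\sharp$ is exact on $\Delta$-filtered modules, since
they are free over $Z$. By Corollary \ref{cor:T}(b), it takes a projective
resolution of such a module to a projective resolution in
$\calD^\sharp_\beta$. Hence
\begin{equation}\label{Extsharp}
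\EXT^\bullet_{\calD^\sharp_\beta}(X^\sharp,Y)=\EXT^\bullet_{\calD_\beta}(X,Y)
\quad\text{for $X$ $\Delta$-filtered and $Y\in\calD_\beta^\sharp$.}
\end{equation}
So $T^\sharp$ has no higher self-extensions in $\calD^\sharp_\beta$, by Theorem
\ref{thm:KLR}(d). The same holds for $\bfT$ in $\calP$, by Theorem
\ref{thm:PCoh}(c),(d). Therefore the functors
$$\Kb(\Add T^\sharp)\to\Db(\calD_\beta^\sharp)\quad,\quad
\Kb(\Add\bfT)\to\Db(\calP)$$
are fully faithful. Let $\calT$ be the essential image of the first one. By
Corollary \ref{cor:T}(a) and induction, it contains all
$\Delta(\lambda)^\sharp$, hence $X^\sharp$ for every $\Delta$-filtered $X$.
Corollary \ref{cor:T}(c) identifies $\Add T^\sharp$ with $\Add\bfT$. We obtain
a fully faithful graded triangulated functor
$$\Phi:\calT\to\Db(\calP)\quad,\quad\Phi T^\sharp\cong\bfT\quad,\quad
\Phi T(\lambda)^\sharp\cong\bfT(\lambda).$$

\step{2}{We prove that
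$\Phi\Delta(\lambda)^\sharp\cong q^{a_\lambda}\pmb\Delta(\lambda)$ for some
$a_\lambda\in\bbZ$.}

Let $\calT_{<\lambda}$ be the graded triangulated subcategory generated by the
$T(\mu)^\sharp$ with $\mu<\lambda$. It is also generated by the
$\Delta(\mu)^\sharp$ with $\mu<\lambda$. Likewise $\Phi\calT_{<\lambda}$ is
generated by the $\pmb\Delta(\mu)$ with $\mu<\lambda$. Corollary
\ref{cor:T}(a) and Theorem \ref{thm:PCoh}(d) give two distinguished triangles
$$X\to\bfT(\lambda)\to Y\to X[1]\quad,\quad Y\in\Phi\calT_{<\lambda},$$
one with $X\simeq\Phi\Delta(\lambda)^\sharp$ and one with
$X\simeq\pmb\Delta(\lambda)$. In both cases $X$ is left orthogonal to
$\Phi\calT_{<\lambda}$. This follows from \eqref{orth}, \eqref{Extsharp} in the
first case, and from \eqref{orth2} in the second. A triangle with these
properties is unique up to isomorphism.

\step{3}{We construct the equivalence $\E_\beta^\sharp$.}

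By Step 2, the functor $X\mapsto\Phi X^\sharp$ takes $\Delta$-filtered modules
to $\pmb\Delta$-filtered objects of $\calP_\beta$, and it preserves short exact
sequences of such modules. Put $\bfP=\Phi\bfS^\sharp_\beta$. By Theorem
\ref{thm:KLR}(c), it maps onto a shift of each $\pmb\Delta(\lambda)$, hence of
each $\bfL(\lambda)$. We have $\EXT^{>0}(\bfP,\pmb\Delta(\lambda))=0$ because
$\Phi$ is fully faithful, and $\EXT^{>0}(\bfP,\pmb{\bar\nabla}(\lambda))=0$ by
Theorem \ref{thm:PCoh}(c).

We claim that $\EXT^{>0}(\bfP,\bfL(\lambda))=0$. Assume this for the labels
$<\lambda$. The embedding $\bfL(\lambda)\subset\pmb{\bar\nabla}(\lambda)$ gives
$\EXT^{>1}(\bfP,\bfL(\lambda))=0$. So $\EXT^2(\bfP,\bullet)$ vanishes on the
kernel of $\pmb\Delta(\lambda)\to\bfL(\lambda)$, and this gives
$\EXT^1(\bfP,\bfL(\lambda))=0$.

Thus $\bfP$ is projective in the finite length category $\calP_\beta$, and its
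shifts generate it. We have $\END(\bfP)^{\mathrm{op}}=\bfS_\beta^\sharp$. Hence
$\HOM(\bfP,\bullet)$ is a graded equivalence
$\calP_\beta\to\calD_\beta^\sharp$. Let $\E=\E_\beta^\sharp$ be a
quasi-inverse. For $X$ $\Delta$-filtered we have
$\HOM(\bfP,\Phi X^\sharp)=X^\sharp$, so $\E X^\sharp\cong\Phi X^\sharp$. In
particular
$$\E T^\sharp\cong\bfT\quad,\quad
\E\Delta(\lambda)^\sharp\cong q^{a_\lambda}\pmb\Delta(\lambda).$$

\step{4}{We match the other objects and prove that $a_\lambda=0$.}

Taking heads gives $\E L(\lambda)\cong q^{a_\lambda}\bfL(\lambda)$. Taking the
largest quotients in which the head occurs once gives
$\E\bar\Delta(\lambda)\cong q^{a_\lambda}\pmb{\bar\Delta}(\lambda)$.

Let $Y$ be the module such that
$\E Y\cong q^{a_\lambda}\pmb{\bar\nabla}(\lambda)$. It has socle $L(\lambda)$.
By Theorems \ref{thm:PCoh}(c) and \ref{thm:KLR}(d), for each $\mu$ we have
$$[Y:L(\mu)]=\dim\HOM(\Phi Q(\mu)^\sharp,\pmb{\bar\nabla}(\lambda))
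=(Q(\mu):\Delta(\lambda))=[\bar\nabla(\lambda):L(\mu)].$$
By the definition of $\bar\nabla(\lambda)$, the module $Y$ embeds in it. The
lengths agree, so
$\E\bar\nabla(\lambda)\cong q^{a_\lambda}\pmb{\bar\nabla}(\lambda)$.

Equivalently, we have $\E N(\lambda)\cong q^{a_\lambda}A(\lambda)$. We apply
$\E$ to the identity $[T^\sharp]=\sum_\lambda m_\lambda(q)[N(\lambda)]$ and
compare with Lemma \ref{lem:class}. The classes $[A(\lambda)]$ are linearly
independent over $\bbZ[q,q^{-1}]$ by Theorem \ref{thm:PCoh}(b). So
$q^{a_\lambda}m_\lambda(q)=m_\lambda(q)$. Since $m_\lambda\neq0$ by \eqref{m1},
we get $a_\lambda=0$.
\end{proof}

\begin{remark}
Step 1 can also be carried out before reducing modulo $c_1,\dots,c_r$. By Lemma
\ref{lem:free}, Corollary \ref{cor:T}(a) and Theorem \ref{thm:KLR}(c), the
category of perfect complexes over $\bfS_\beta$ is $\Kb(\Add T)$. The sheaf
$V^{\otimes n}\otimes\calO_\frakg$ is projective in $\Coh([\frakg/G^c])$. So
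Theorem B identifies this category with the graded triangulated subcategory of
$\Db\Coh([\frakg/G^c])$ generated by the $V(\lambda)\otimes\calO_\frakg$ with
$\lambda\in\Lambda_\beta$. As $\calD_\beta$ has finite global dimension
\cite[prop.~2.4.1]{SVV}, this gives a graded triangulated equivalence between
the two categories in \cite[conj.~5.2.3]{SVV}. We do not check here the further
compatibilities required in that conjecture.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} Achar, P.N., Perverse coherent sheaves on the nilpotent cone in
good characteristic, Proc. Sympos. Pure Math. 86, Amer. Math. Soc., 2012, 1-23.

\bibitem{AR} Achar, P.N., Rider, L., Parity sheaves on the affine Grassmannian
and the Mirkovi\'c-Vilonen conjecture, Acta Math. 215 (2015), 183-216.

\bibitem{B} Bezrukavnikov, R., Quasi-exceptional sets and equivariant coherent
sheaves on the nilpotent cone, Represent. Theory 7 (2003), 1-18.

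\bibitem{BF} Bezrukavnikov, R., Finkelberg, M., Equivariant Satake category and
Kostant-Whittaker reduction, Mosc. Math. J. 8 (2008), 39-72.

\bibitem{BKM} Brundan, J., Kleshchev, A., McNamara, P.J., Homological
properties of finite type Khovanov-Lauda-Rouquier algebras, Duke Math. J. 163
(2014), 1353-1404.

\bibitem{F} Fujita, R., Tilting modules of affine quasi-hereditary algebras,
arXiv:1610.02621.

\bibitem{KK} Kang, S.-J., Kashiwara, M., Categorification of highest weight
modules via Khovanov-Lauda-Rouquier algebras, Invent. Math. 190 (2012),
699-742.

\bibitem{KKK} Kang, S.-J., Kashiwara, M., Kim, M., Symmetric quiver Hecke
algebras and $R$-matrices of quantum affine algebras, Invent. Math. 211 (2018),
591-685.

\bibitem{KL} Khovanov, M., Lauda, A., A diagrammatic approach to
categorification of quantum groups I, Represent. Theory 13 (2009), 309-347.

\bibitem{K} Kleshchev, A., Affine highest weight categories and affine
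quasihereditary algebras, Proc. Lond. Math. Soc. 110 (2015), 841-882.

\bibitem{KM1} Kleshchev, A., Muth, R., Stratifying KLR algebras of affine ADE
types, J. Algebra 475 (2017), 133-170.

\bibitem{KM2} Kleshchev, A., Muth, R., Imaginary Schur-Weyl duality,
arXiv:1312.6104.

\bibitem{Ko} Kostant, B., Lie group representations on polynomial rings,
Amer. J. Math. 85 (1963), 327-404.

\bibitem{Mc} McNamara, P.J., Representations of Khovanov-Lauda-Rouquier
algebras III: symmetric affine type, Math. Z. 287 (2017), 243-286.

\bibitem{M} Minn-Thu-Aye, M., Multiplicity formulas for perverse coherent
sheaves on the nilpotent cone, Ph.D. thesis, Louisiana State University, 2013.

\bibitem{P} Procesi, C., The invariant theory of $n\times n$ matrices,
Adv. Math. 19 (1976), 306-381.

\bibitem{R} Ringel, C.M., The category of modules with good filtrations over a
quasi-hereditary algebra has almost split sequences, Math. Z. 208 (1991),
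209-223.

\bibitem{SVV} Shan, P., Varagnolo, M., Vasserot, E., Coherent categorification
of quantum loop algebras: the $SL(2)$ case, arXiv:1912.03325. The numbering
refers to the version of December 2019.

\bibitem{So} Soergel, W., Kategorie $\mathcal O$, perverse Garben und Moduln
\"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421-445.

\bibitem{V} Vera, L., Categorification of the adjoint action of quantum groups,
arXiv:2001.11551.

\end{thebibliography}
\end{document}
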